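\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{{\varepsilon}}
\def\T{{\mathcal T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}}{\hfill$\Box$\par\medskip}
\newcommand{\case}[1]{\par\smallskip\noindent{\it #1}}

\title{Sharp lifespan estimates for one-dimensional semilinear wave equations
with an arbitrary scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $v_{tt}-v_{xx}+\mu(1+t)^{-1}v_t=|v|^p$, matching bounds of the lifespan of small
solutions are known when $\mu=2$. We prove matching bounds for every $\mu>0$, every
sub-critical or critical $p$, and all non-zero compactly supported data whose mass, a
single integral, is non-negative. This settles the one-dimensional case of the
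conjectures of Lai, Schiavone and Takamura on this equation. If $\mu\le4/3$, or if $p$ is
below the shifted Strauss exponent, the mass may have either sign. If $\mu>4/3$, a
negative mass yields global solutions at and slightly below the Fujita exponent, and for a
non-negative mass we compute the exact constant in the critical lifespan.
\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{IVP1}
\left\{
\begin{array}{ll}
\displaystyle v_{tt}-v_{xx}+\frac{\mu}{1+t}v_t=|v|^p&\mbox{in}\ \R\times[0,\infty),\\[1ex]
v(x,0)=\e f(x),\quad v_t(x,0)=\e g(x),&x\in\R,
\end{array}
\right.
\end{equation}
with $\mu>0$, $p>1$, fixed data $(f,g)\in C_0^2(\R)\times C_0^1(\R)$ and a small parameter
$\e>0$. The lifespan $T(\e)$ is the maximal existence time of the classical solution.

The critical exponent of (\ref{IVP1}) is
\[
p_c:=\max\{3,\ p_S(1+\mu)\}.
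\]
Here $3$ is the Fujita exponent, and the shifted Strauss exponent $p_S(1+\mu)$ is the
positive root of
\[
\gamma:=2+(2+\mu)p-\mu p^2 .
\]
The two exponents agree at $\mu=4/3$, and $p_c=3$ exactly when $\mu\ge4/3$. The shift was
discovered by D'Abbicco, Lucente and Reissig \cite{DLR}. Blow-up for $p\le p_c$, under
positivity assumptions on the data, is due to Wakasugi \cite{Wy} and to Ikeda and Sobajima
\cite{IS}. Global existence for $p>p_c$ is due to D'Abbicco \cite{D15,D21}.

Less is known about the lifespan. We write $T(\e)\sim A(\e,C)$ if
$A(\e,c)\le T(\e)\le A(\e,C)$ for small $\e$, with $c,C>0$ independent of $\e$. With
$s_+:=\max\{s,0\}$, define the mass $M$ of the data by
\[
\psi:=g+(\mu-1)_+f,\qquad M:=\int_\R\psi(x)\,dx.
\]
When $\mu=2$, the Liouville transform turns the linear part of (\ref{IVP1}) into the free
wave operator. In this case Wakasa \cite{Wk} found the sharp lifespan for data with a
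positivity condition which gives $M>0$. For $\mu=2$ and $M=0$, Kato, Takamura and Wakasa
\cite{KTW} found the longer lifespan
\begin{equation}\label{KTW}
T(\e)\sim
\begin{cases}
C\e^{-2p(p-1)/\gamma}&(1<p<2),\\
C(\e^2|\log\e|)^{-1}&(p=2),\\
C\e^{-p(p-1)/(3-p)}&(2<p<3),\\
\exp(C\e^{-6})&(p=3).
\end{cases}
\end{equation}
Their upper bound requires $f\ge0$ and $\psi\equiv0$.

For $\mu\ne2$ we are aware of upper bounds only. Ikeda and Sobajima \cite{IS} obtained
$T(\e)\le\exp(C\e^{-p(p-1)})$ for $\mu<4/3$ and $p=p_c$. The best sub-critical bounds are
those of Lai, Schiavone and Takamura \cite{LST}, who assume that $f\ge0$ and that $\psi$
is either positive or identically zero. For positive $\psi$ they conjecture that their
bounds are optimal, except for a logarithmic gain on the curve $p(1-|\mu-1|)=2$. They also
conjecture the critical lifespan for $\mu\ne4/3$, and expect a different one at $\mu=4/3$;
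see \cite[Section 1.3]{LST}.

Our purpose is to determine the lifespan for all $\mu>0$, with no pointwise condition on
the data. Besides $M$, exactly one more integral of the data matters:
\[
N:=\int_\R f(x)\,dx\quad(\mu<2),\qquad N:=\int_\R x\psi(x)\,dx\quad(\mu\ge2).
\]
Set
\[
d:=\begin{cases}
\min\{\mu,1\}&(M\ne0),\\
\min\{\max\{\mu,1\},2\}&(M=0,\ N\neq0),\\
\min\{1+\mu/2,3\}&(M=N=0),
\end{cases}
\]
\[
\sigma:=\Big(d-\frac\mu2\Big)p,\qquad p_1:=\max\Big\{\frac4\mu,\frac3d\Big\}.
\]
We split the range $1<p\le p_c$ into five cases, and define $\T(\e,C)$ in each of them.

\case{Case (i): $p<p_c$, and either $M\ne0$ or $p<p_1$.}
\begin{equation}\label{T1}
\T(\e,C):=
\begin{cases}
C\tilde\e^{\,-(p-1)/\{2-d(p-1)\}}&(\sigma<1),\\
C(\tilde\e^{\,p}|\log\e|)^{-2(p-1)/\gamma}&(\sigma=1),\\
C\e^{-2p(p-1)/\gamma}&(\sigma>1),
\end{cases}
\end{equation}
where $\tilde\e:=\e|\log\e|$ if $\mu=1$ and $M\ne0$, and $\tilde\e:=\e$ otherwise.

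\case{Case (ii): $M=0$ and $p_1\le p<p_c$.}
\begin{equation}\label{T2}
\T(\e,C):=C(\e^p|\log\e|^\ell)^{-(p-1)/(3-p)},
\end{equation}
where $\ell:=0$ if $p>p_1$, $\ell:=1$ if $p=p_1$ and $4/\mu\ne3/d$, and $\ell:=2$ if
$p=4/\mu=3/d$. The last alternative means $\mu=8/3$, $p=3/2$ and $N\ne0$.

\case{Cases (iii), (iv), (v): $p=p_c$, with $\mu<4/3$, $\mu=4/3$, $\mu>4/3$ respectively.}
\begin{equation}\label{T3}
\T(\e,C):=
\begin{cases}
\exp(C\e^{-p(p-1)})&(\mu<4/3),\\
\exp(C\e^{-1})&(\mu=4/3,\ M\ne0),\\
\exp(C\e^{-3/2})&(\mu=4/3,\ M=0),\\
\exp(C\e^{-2})&(\mu>4/3,\ M\ne0),\\
\exp(C\e^{-6})&(\mu>4/3,\ M=0).
\end{cases}
\end{equation}

We shall prove that $T(\e)\sim\T(\e,C)$ for all non-zero data, provided that
\begin{equation}\label{hyp}
M\ge0,\quad\mbox{or}\quad\mu\le4/3,\quad\mbox{or}\quad p<p_S(1+\mu).
\end{equation}
For $\mu=2$ this extends (\ref{KTW}) to all non-zero data with $M=0$. For $M>0$ it proves
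the conjectures of \cite{LST} quoted above, whose exceptional curve is $\sigma=1$, and it
identifies both the logarithmic gain and the lifespan at $\mu=4/3$. For the data admitted
in \cite{IS,LST}, the upper bounds are not new away from the borderline cases.

Some restriction like (\ref{hyp}) is necessary. Indeed, we show that $T(\e)=\infty$ if
$\mu>4/3$, $M<0$ and $p_*(\mu)<p\le3$, for some $p_*(\mu)<3$. For $\mu>4/3$, $p=3$ and
$M\ge0$ we also find the exact constant in (\ref{T3}). The one range which we do not
settle is $\mu>4/3$, $M<0$, $p_S(1+\mu)\le p\le p_*(\mu)$. There we prove only the lower
bound.

Two features of these formulas have precedents. The lines with $\mu=4/3$ in (\ref{T3}) are
analogous to the estimates of Imai, Kato, Takamura and Wakasa \cite{IKTW} for $\mu=2$ in
two space dimensions, where the two critical exponents also coincide. The role of
$\int x\psi\,dx$ and of $p=3/2$ was found by Fujiwara and Georgiev \cite{FG} for a
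constant damping.

Our proofs do not use the weighted $L^\infty$ iteration of \cite{KTW}. They rest on the
observation that, on the support of the solution, the Riemann function is comparable to a
function which does not depend on the position of the source. Both bounds then reduce to
inequalities for the $L^p$ norm of the solution.

Section 2 contains the theorems and this estimate of the Riemann function. The lower bound
is proved in Section 3 and the upper bound in Section 4. Section 5 deals with global
existence and the exact constants.

\section{Theorems and preliminaries}

Throughout the paper, $(f,g)\in C_0^2(\R)\times C_0^1(\R)$ is supported in $[-k,k]$ with
$k\ge1$.

\begin{thm}\label{thm1}
Let $\mu>0$ and $1<p\le p_c$. There are $\e_0,c>0$, depending on $f,g,\mu,p,k$, such that
$T(\e)\ge\T(\e,c)$ for $0<\e\le\e_0$.
\end{thm}

\begin{thm}\label{thm2}
Let $\mu>0$ and $1<p\le p_c$. Assume $(f,g)\not\equiv(0,0)$ and {\rm(\ref{hyp})}. There
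are $\e_1,C>0$, depending on $f,g,\mu,p,k$, such that $T(\e)\le\T(\e,C)$ for
$0<\e\le\e_1$.
\end{thm}

For $\mu>4/3$, define $\varphi\in L^3(\R)$ by $\varphi(\xi):=0$ for $|\xi|\ge1$ and
\[
\varphi(\xi):=\frac{\Gamma((\mu-1)/2)}{2\sqrt\pi\,\Gamma(\mu/2)}(1-\xi^2)^{\mu/2-1}
\quad\mbox{for}\ |\xi|<1.
\]

\begin{thm}\label{thm3}
Let $\mu>4/3$.
\begin{itemize}
\item[{\rm(a)}] There is $p_*(\mu)<3$, depending only on $\mu$, such that $T(\e)=\infty$
for all small $\e$ whenever $p_*(\mu)<p\le3$ and $M<0$.
\item[{\rm(b)}] Let $p=3$ and $(f,g)\not\equiv(0,0)$. Then
\begin{align*}
\lim_{\e\to0}\e^2\log T(\e)&=\big(2M^2\|\varphi\|_{L^3}^3\big)^{-1}&&\mbox{if}\ M>0,\\
\lim_{\e\to0}\e^6\log T(\e)&=\big(2Q^2\|\varphi\|_{L^3}^3\big)^{-1}&&\mbox{if}\ M=0.
\end{align*}
In the second line $Q:=\int_0^\infty\!\int_\R(1+t)|v^0|^3dxdt\in(0,\infty)$, where $v^0$
solves the linear homogeneous equation with data $(f,g)$.
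\end{itemize}
\end{thm}

For example, the limits are $2/M^2$ and $2/Q^2$ when $\mu=2$.

We now collect the tools. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending
only on $f,g,\mu,p,k$, and $A\approx B$ means $A\lesssim B\lesssim A$. We always take $\e$
small, and we put $p':=p/(p-1)$. Define
\[
a:=\frac{|\mu-1|-1}2\ge-\frac12,\qquad\kappa:=\frac{\mu(p-1)}2,\qquad
\theta:=a+\frac1p,
\]
\[
\delta:=1+\frac1p-\kappa=\frac\gamma{2p},\qquad
h:=\delta+(p-1)\theta=2-(p-1)\min\{\mu,1\}.
\]
Then $p<p_c$ implies $\max\{\delta,h\}>0$, and
\begin{equation}\label{dt}
\delta-\theta=1-a-\kappa=\min\{2,1+\mu\}-\mu p/2.
\end{equation}
Since $\delta$ decreases in $p$ and equals $3\mu/4-1$ at $p=4/\mu$, we have
\begin{equation}\label{4mu}
p_c=p_S(1+\mu)\le\frac4\mu\quad\Big(\mu\le\frac43\Big),\qquad
\frac4\mu<p_S(1+\mu)<3\quad\Big(\mu>\frac43\Big).
\end{equation}
In particular, Case (ii) occurs only for $\mu>4/3$.

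We combine the Liouville transform with a shift of time, so that {\it from now on
$t\ge1$}. The function $u(x,t):=t^{\mu/2}v(x,t-1)$ solves
\begin{equation}\label{IVP2}
\left\{
\begin{array}{l}
u_{tt}-u_{xx}-a(a+1)t^{-2}u=t^{-\kappa}|u|^p,\\
u(x,1)=\e f(x),\quad u_t(x,1)=\e\{\psi(x)-af(x)\}
\end{array}
\right.
\end{equation}
for $1\le t<T_*:=T(\e)+1$. By the standard local theory, the $C^2$ solution is unique, it
can be continued as long as it is bounded, and it is supported in
\[
\Omega:=\{(x,t):t\ge1,\ \rho(x,t)\ge1\},\qquad\rho=\rho(x,t):=t+k-|x|.
\]
We write $\|V(t)\|$ for the norm of $V(\cdot,t)$ in $L^p(\R)$, and $\|V(t)\|_R$ for its
$L^p$ norm over the strip $\{x:\rho(x,t)\le R\}$. Our basic quantity is
\[
H(t):=\|u(t)\|^p.
\]

Let $P_b$ be the Legendre function of degree $b$ on $[1,\infty)$. We use the following
classical facts \cite[Chapter 14]{NIST}. The function $P_b$ is smooth and positive,
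$P_b(1)=1$, $P_b=P_{-1-b}$, and
\begin{equation}\label{Leg}
(z^2-1)P_b''+2zP_b'=b(b+1)P_b,\qquad zP_b'-bP_b=P_{b-1}'.
\end{equation}
Let $j=0,1,2$. If $b>-1/2$ and $0<\beta<\min\{1,2b+1\}$, the expansion at the regular
singular point $z=\infty$ gives
\begin{equation}\label{asym}
P_b^{(j)}(z)=\frac{2^b\,\Gamma(b+1/2)}{\sqrt\pi\,\Gamma(b+1)}\,\frac{d^j}{dz^j}z^b
+O(z^{b-j-\beta}).
\end{equation}
Also $P_{-1/2}(z)\approx z^{-1/2}\log(2z)$ and $P_{-1/2}^{(j)}(z)=O(z^{-1/2-j}\log(2z))$.
We abbreviate $P:=P_a$. Thus $P(z)\approx z^a$, with an extra factor $\log(2z)$ if
$\mu=1$.

For $|x-y|\le t-s$ put
\[
z=z(x,t;y,s):=\frac{t^2+s^2-(x-y)^2}{2ts}\ge1.
\]
It is symmetric in $(x,t)$ and $(y,s)$, it equals $1$ on $|x-y|=t-s$, and it satisfies
$z_t^2-z_x^2=(z^2-1)/t^2$ and $z_{tt}-z_{xx}=2z/t^2$. By (\ref{Leg}), $P(z)$ is therefore
the Riemann function of (\ref{IVP2}). Riemann's formula, together with $z_s=1/t-z/s$ and
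the second identity in (\ref{Leg}), gives $u=\e u^0+w$, where
\begin{align}
u^0(x,t)&:=\frac12\{f(x+t-1)+f(x-t+1)\}\nonumber\\
&\qquad+\frac12\int_{|x-y|\le t-1}\Big[P(z)\psi(y)+\Big\{P_{a-1}'(z)-\frac{P'(z)}t\Big\}
f(y)\Big]_{s=1}dy,\label{u0}\\
w(x,t)&:=\frac12\int_1^t\!\int_{|x-y|\le t-s}P(z)s^{-\kappa}|u(y,s)|^pdyds\ \ge0.\label{w}
\end{align}
An equivalent formula in terms of hypergeometric functions is given by Palmieri
\cite[Theorem 1.1]{Pa}.

\begin{lem}\label{lem:ker}
If $(y,s)\in\Omega$ and $|x-y|\le t-s$, then $z\approx1+\rho/s$, where $\rho=\rho(x,t)$.
Moreover, in $\Omega\cap\{t<T_*\}$ we have
\begin{align}
w(x,t)&\lesssim\int_1^tP(1+\rho/s)s^{-\kappa}\|u(s)\|_R^p\,ds&&\mbox{if}\ \rho\le R\le\infty,
\label{wup}\\
w(x,t)&\gtrsim\int_1^{\rho/(3k)}P(\rho/s)s^{-\kappa}H(s)\,ds&&\mbox{if}\ \rho\ge3k.
\label{wlow}
\end{align}
\end{lem}

\begin{pf}
Let $\rho_1:=t-|x-y|\in[s,t]$. From $2tsz=s^2+\rho_1(t+|x-y|)$ we get
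$\rho_1/(2s)\le z\le3\rho_1/(2s)$. Since $|\rho_1-\rho|\le|y|+k\le2ks$ and $\rho_1\ge s$,
we have $\rho_1\approx\rho+s$. This is the first assertion. It implies (\ref{wup}),
because $\rho(y,s)\le\rho(x,t)$ in the domain of integration of (\ref{w}). If
$1\le s\le\rho/(3k)$, then $|x|+(s-1+k)\le t-s$. So this domain contains the whole support
of $u(\cdot,s)$, and (\ref{wlow}) follows.
\end{pf}

By (\ref{wup}), the solution can be continued as long as $H$ is bounded.

\section{Proof of Theorem \ref{thm1}}

We start with the linear part. For $r,t\ge1$ define
\[
\omega(r):=\begin{cases}P(r)&(M\ne0),\\ r^{\mu/2-d}&(M=0),\end{cases}\qquad
G(t):=\int_1^{2t}\omega(r)^pdr,\qquad J(t):=\int_1^{2t}P(r)^pdr.
\]
We have $\omega\lesssim P$. Also $\omega(r)^p\approx r^{-\sigma}$, with an extra factor
$\log^p(2r)$ if $\mu=1$ and $M\ne0$. Hence
\begin{equation}\label{G}
G(t)\approx t^{1-\sigma}\ \ (\sigma<1),\qquad G(t)\approx\log(2t)\ \ (\sigma=1),\qquad
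G(t)\approx1\ \ (\sigma>1),
\end{equation}
where the first two formulas get an extra factor $\log^p(2t)$ if $\mu=1$ and $M\ne0$.

\begin{lem}\label{lem:lin}
Let $z_0:=(t^2+1-x^2)/(2t)$. Put $\tilde N:=N$ if $\mu<2$, and $\tilde N:=Nx/t$ if
$\mu\ge2$. For $\rho>2k+1$ we have $z_0\approx\rho$ and
\begin{equation}\label{exp}
u^0(x,t)=\frac M2P(z_0)+\frac{\tilde N}2P_{|a|}'(z_0)+O(\rho^{-1}+\rho^{a-2}).
\end{equation}
Moreover $|u^0|\lesssim\omega(\rho)$ in $\Omega$. Consequently
$\|u^0(t)\|^p\lesssim G(t)$, and $\|u^0(t)\|_R^p\lesssim G(R)$ for $R\ge1$.
\end{lem}

\begin{pf}
For $\rho\le2k+1$, $u^0$ is bounded by (\ref{u0}) and Lemma \ref{lem:ker}. Let
$\rho>2k+1$. Then $f(x\pm(t-1))=0$, and the integral in (\ref{u0}) extends over all of
$[-k,k]$. On this interval $z\approx\rho$ and $z-z_0=xy/t-y^2/(2t)=O(1)$. Note also that
$\rho\lesssim t$.

If $\mu<2$, then $a<0$ and $P_{a-1}=P_{|a|}$. Both $P'$ and $P_{|a|}''$ are
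$O(\rho^{-1})$, so (\ref{exp}) follows on replacing $z$ by $z_0$. If $\mu=2$, then
$P=P_{a-1}=1$ and $u^0=M/2$. If $\mu>2$, then $a>0$ and
\[
P(z)=P(z_0)+P'(z_0)\frac{xy}t+O(\rho^{a-2}),\qquad\frac{P'(z)}t=O(\rho^{a-2}).
\]
Furthermore $P_{a-1}'(z)$ is $O(\rho^{a-2})$ for $a>1/2$, and it equals
$P_{-a}'(z)=O(\rho^{-1})$ for $0<a\le1/2$. This proves (\ref{exp}).

When $M=0$, the exponent $\mu/2-d$ equals $|a|-1$ if $N\ne0$, and $\max\{-1,a-2\}$ if
$N=0$. So (\ref{exp}) gives $|u^0|\lesssim\omega(\rho)$ in all cases.
\end{pf}

The nonlinear part is controlled by the following operator on functions of $t$ alone:
\[
L(F)(t):=\int_1^ts^{\delta-1}J(t/s)^{1/p}F(s)\,ds.
\]

\begin{lem}\label{lem:w}
For $1\le R\le t<T_*$ we have
\begin{align}
\|w(t)\|&\lesssim L(H)(t),\label{w1}\\
\|w(t)\|_R&\lesssim L(H)(R)+R^{1/p}\int_R^ts^{-\kappa}\|u(s)\|_R^p\,ds.\label{w2}
\end{align}
In Case {\rm(iii)} we also have $G\approx1$ and
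\begin{equation}\label{w3}
\|w(t)\|^p\lesssim\int_1^tH(s)^p\,\frac{ds}s.
\end{equation}
\end{lem}

\begin{pf}
The integral $\int_0^RP(1+r/s)^pdr$ is at most $sJ(R/s)$ if $s\le R$, and it is $O(R)$ if
$s\ge R$. Since $1/p-\kappa=\delta-1$, Minkowski's inequality turns (\ref{wup}) into
(\ref{w2}). It gives (\ref{w1}) in the same way, because $\rho\le2kt$ and
$J(2kr)\approx J(r)$.

In Case (iii) we have $\delta=0$, $p>3$ and $\kappa=1+1/p>1$. Hence $h<0$, so that
$\theta<0$ and $G\lesssim J\lesssim1$. Now (\ref{wup}) reads
\[
\rho^{1/p}w(x,t)\lesssim\int_1^t(\rho/s)^{1/p}P(1+\rho/s)H(s)\,\frac{ds}s.
\]
As $\theta<0$, the function $r^{1/p}P(1+r)$ belongs to $L^1((0,\infty),dr/r)$. Young's
inequality on the multiplicative group $(0,\infty)$ yields (\ref{w3}).
\end{pf}

\begin{lem}\label{lem:ZD}
Define $Z$ and $D$ by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
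\mbox{\rm Case}&Z(t)&D(t)\\ \hline
\mbox{\rm(i)}&t^\delta G(t)&t^{p\delta}G(t)^{p-1}\\
\mbox{\rm(ii)}&t^\theta\log^\ell(2t)&t^{3-p}\log^{\ell(p-1)}(2t)\\
\mbox{\rm(iv)},\ M\ne0&\log^{7/3}(2t)&\log^6(2t)\\
\mbox{\rm(iv)},\ M=0&\log^{4/3}(2t)&\log^4(2t)\\
\mbox{\rm(v)},\ M\ne0&t^\theta\log(2t)&\log^3(2t)\\
\mbox{\rm(v)},\ M=0&t^\theta&\log(2t)
\end{array}
\]
Then $L(G)\lesssim Z$ and $L(Z^p)\lesssim DZ$. Moreover $D(s)\lesssim D(t)$ for $s\le t$,
and $D(t)\to\infty$ as $t\to\infty$.
\end{lem}

\begin{pf}
\case{Case (i).}
By (\ref{G}), $G(t)\approx t^q\log^j(2t)$ with $q:=(1-\sigma)_+$ and some $j\ge0$. We
claim that
\begin{equation}\label{pos}
\delta+q>\theta_+,\qquad p\delta+(p-1)q>0.
\end{equation}
If $M\ne0$, then $q=p\theta_+$, and both inequalities say that $\max\{\delta,h\}>0$.

Let $M=0$ and $p<4/\mu$. Then $\delta>0$ by (\ref{4mu}). If $\mu\ge1$, then
$\delta>\theta$ by (\ref{dt}). If $\mu<1$ and $\theta>0$, then $\mu p<2$, and (\ref{dt})
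again gives $\delta>\theta$. Thus $\delta>\theta_+$, which implies (\ref{pos}).

Finally let $M=0$ and $4/\mu\le p<p_1$. Then $d<\min\{3,3\mu/4\}$. By the definition of
$d$, this forces
\begin{equation}\label{odd}
N\ne0,\quad d=2,\quad\mu>8/3,\quad p<3/2.
\end{equation}
Here $\theta>0$ and $q=1-2p+\mu p/2$. So $\delta+q-\theta=3-2p>0$ and
$p\delta+(p-1)q=p(4-2p)>0$. The claim is proved.

We have $J(r)^{1/p}\lesssim r^{\theta_+}\log^2(2r)$. Therefore $L(F)\lesssim t^\delta F$
whenever $F\approx t^\alpha\log^j(2t)$ with $j\ge0$ and $\alpha+\delta>\theta_+$. By
(\ref{pos}), this applies to $F=G$ and to $F=Z^p=DG$. The second inequality in
(\ref{pos}) also gives the assertions on $D$, which are obvious in the other cases.

\case{Cases (ii) and (v).}
Here $\mu>4/3$ and $p\le3$, so $\theta>0$ and $h=3-p$. For $F\ge0$ we have
\begin{equation}\label{Lheat}
L(F)(t)\approx t^\theta\int_1^ts^{1-\mu p/2}F(s)\,ds
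=t^\theta\int_1^ts^{h-1}\,s^{-p\theta}F(s)\,ds.
\end{equation}
This gives $L(Z^p)\lesssim DZ$. In Case (v) with $M\ne0$ it also gives $L(G)\lesssim Z$,
since $G\approx t^{p\theta}$ and $h=0$.

Let $M=0$. Note that $p>p_1$ in Case (v), where we put $\ell:=0$. By (\ref{G}),
$s^{1-\mu p/2}G(s)\approx s^{\max\{1-\mu p/2,\,2-dp\}}$, with an extra factor $\log(2s)$
if the two exponents coincide. The maximum is less than $-1$ for $p>p_1$, and it equals
$-1$ for $p=p_1$. Therefore
\begin{equation}\label{ell}
1+\int_1^ts^{1-\mu p/2}G(s)\,ds\approx\log^\ell(2t),
\end{equation}
and (\ref{Lheat}) gives $L(G)\lesssim Z$.

\case{Case (iv).}
Here $\delta=\theta=0$ and $J(r)\approx\log(2r)$. Thus
$L(\log^j(2\,\cdot))(t)\lesssim\log^{j+4/3}(2t)$ for $j\ge0$. It remains to note that
$G\approx\log(2t)$ if $M\ne0$, and $G\approx1$ if $M=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm1}]
In Case (iii), Lemmas \ref{lem:lin} and \ref{lem:w} give
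\[
H(t)\le C\e^p+C\int_1^tH(s)^p\,\frac{ds}s.
\]
By continuity, $H\le2C\e^p$ as long as $\log t\le c\e^{-p(p-1)}$ with a small $c$. This
proves the theorem in this case.

In the other cases we show that there is $c_0>0$ such that
\begin{equation}\label{boot}
\e^{p(p-1)}D(T)\le c_0\ \Longrightarrow\
T_*>T\ \mbox{and}\ \|w\|\lesssim L(H)\lesssim\e^pZ\ \mbox{on}\ [1,T].
\end{equation}
Put $\Phi:=L(H)$. Lemma \ref{lem:lin} and (\ref{w1}) give $H\lesssim\e^pG+\Phi^p$. Hence,
by Lemma \ref{lem:ZD},
\[
\Phi\le C'\e^pZ+C'L(\Phi^p)
\]
with a constant $C'$. Suppose that $\Phi\le2C'\e^pZ$ on $[1,t]$, where $t\le T$ and
$t<T_*$. Then
\[
\Phi(t)\le C'\e^pZ(t)\{1+C\e^{p(p-1)}D(T)\}\le\tfrac32C'\e^pZ(t)
\]
if $c_0$ is small. Since $\Phi$ is continuous and $\Phi(1)=0$, the bound holds on
$[1,T]\cap[1,T_*)$. So $H$ is bounded there, and (\ref{boot}) follows.

It remains to solve $\e^{p(p-1)}D(T)\approx1$. In Case (i) we use (\ref{G}),
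$p\delta=\gamma/2$ and
\[
p\delta+(p-1)(1-\sigma)=p\{2-d(p-1)\},
\]
and we obtain (\ref{T1}). The other lines of the table give (\ref{T2}) and (\ref{T3})
directly.
\end{pf}

The proof also shows, in all five cases, that $H=O(\e^p)$ on every fixed bounded interval.

\section{Proof of Theorem \ref{thm2}}

In this section $(f,g)\not\equiv(0,0)$. Since $u^0$ has no sign, we have to exclude a
cancellation between $\e u^0$ and $w$. We first bound $u^0$ from below. The test functions
used for this are those of Yordanov and Zhang \cite{YZ} and of Tu and Lin \cite{TL}.
Analyticity in the parameter takes the place of their sign conditions.

\begin{lem}\label{lem:low}
There is $R_0\ge2$ such that the following hold for $R_0\le R\le t$.
\begin{itemize}
\item[{\rm(a)}] $\|u^0(t)\|_R\gtrsim1$.
\item[{\rm(b)}] If $(M,N)\ne(0,0)$ or $p\le p_1$, then $\|u^0(t)\|_R^p\approx G(R)$.
\item[{\rm(c)}] If $M>0$, or if $M=0$, $N\ne0$ and $\mu>2$, then
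$\|(u^0)_+(t)\|^p\gtrsim G(t)$.
\end{itemize}
\end{lem}

\begin{pf}
For $\lambda\in{\bf C}\setminus(-\infty,0]$ put
\[
E_\lambda(t):=(2\lambda t/\pi)^{1/2}K_{a+1/2}(\lambda t),\qquad
V_{\pm\lambda}(t):=\int_\R u^0(x,t)e^{\pm\lambda x}dx,
\]
where $K_{a+1/2}$ is the modified Bessel function. These three functions solve
$V''=\{\lambda^2+a(a+1)t^{-2}\}V$, and $e^{\lambda t}E_\lambda(t)\to1$ as $t\to\infty$
\cite[Chapter 10]{NIST}. The Wronskians
$W_\pm(\lambda):=E_\lambda V_{\pm\lambda}'-E_\lambda'V_{\pm\lambda}$ are independent of
$t$ and holomorphic in $\lambda$.

Suppose that both vanish for all $\lambda>0$. Then $W_+(i\xi)=W_-(-i\xi)=0$ for real
$\xi\ne0$. So $V_{i\xi}$ is a multiple of each of the independent solutions $E_{i\xi}$ and
$E_{-i\xi}$, and hence it vanishes. This gives $u^0\equiv0$, a contradiction.

Fix $\lambda>0$ and a sign such that $W:=W_\pm(\lambda)\ne0$. From
$(V_{\pm\lambda}/E_\lambda)'=W/E_\lambda^2$ we get
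\[
\lim_{t\to\infty}\int_\R u^0(x,t)e^{\lambda(\pm x-t)}dx=\frac W{2\lambda}.
\]
The integrand is $O(\omega(\rho)e^{-\lambda\rho})$. So the contribution of $\rho>R_0$ is
at most $|W|/(4\lambda)$ for large $R_0$, uniformly in $t$. H\"older's inequality on
$1\le\rho\le R_0$ now gives (a), after enlarging $R_0$.

If $\sigma>1$, then (b) follows from (a) and Lemma \ref{lem:lin}. This covers the case
$M=0$, $\mu=2$. It also covers the case $M=N=0$, $p\le p_1$, since then $\mu<4$ and
$\sigma=p$. In the remaining cases of (b), and in (c), the first non-zero term of
(\ref{exp}) dominates the others for large $\rho$ when $|x|\ge t/2$. Hence there is
$\rho_0$ such that $|u^0|\approx\omega(\rho)$ for $\rho_0\le\rho\le t/2$. Under the
assumptions of (c), $u^0$ is positive on at least one of the two intervals forming this
set. Since $\int_{\rho_0}^{R/2}\omega^pdr\approx G(R)$ for $R\ge4\rho_0$, we obtain (b)
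and (c).
\end{pf}

The next lemma shows that the linear wave survives in a strip along the light cone, even
at times when the solution is nonlinear in the interior.

\begin{lem}\label{lem:strip}
Assume $(M,N)\ne(0,0)$ or $p\le p_1$. There is $\eta_0>0$ with the following property. Let
$R_0\le R\le T<T_*$ and $A:=\e G(R)^{1/p}$. If
\begin{equation}\label{strip}
L(H)(R)\le\eta_0A\quad\mbox{and}\quad A^{p-1}R^{1/p}\int_R^Ts^{-\kappa}ds\le\eta_0,
\end{equation}
then $H(t)\gtrsim A^p$ for $R\le t\le T$.
\end{lem}

\begin{pf}
By Lemma \ref{lem:low} (b), $c_1A\le\e\|u^0(t)\|_R\lesssim A$ for $t\ge R$, with some
$c_1>0$. By (\ref{w2}) and (\ref{strip}), we have $\|w(t)\|_R\le C\eta_0A$ at $t=R$, and
also at any $t\le T$ such that $\|w\|_R\le c_1A/2$ on $[R,t]$. Take $C\eta_0\le c_1/4$. By
continuity, $\|w\|_R\le c_1A/2$ on $[R,T]$. Hence $\|u\|_R\ge c_1A/2$ there.
\end{pf}

Next we bound the solution from above, using only the fact that it exists. Put
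\[
U(t):=\int_\R u(x,t)\,dx,\qquad m(t):=t^{-2a}\{t^aU(t)\}'.
\]
From (\ref{IVP2}) and H\"older's inequality we get
\begin{equation}\label{U}
U''-a(a+1)t^{-2}U=t^{-\kappa}H,\qquad|U|\lesssim t^{1/p'}H^{1/p},
\end{equation}
and therefore
\begin{equation}\label{m}
m(t)=\e M+\int_1^ts^{-a-\kappa}H(s)\,ds.
\end{equation}
The following is the usual test function argument, as in Zhang \cite{Z}, with a cut-off
which vanishes near the initial time.

\begin{lem}\label{lem:univ}
For $2\le t<T_*/3$ we have
\[
\frac1t\int_t^{2t}H(s)\,ds\lesssim t^{-p'\delta},\qquad m(t)\lesssim t^{-h/(p-1)}.
\]
\end{lem}

\begin{pf}
Take $\chi\in C_0^\infty((1/2,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. Let
$I:=\int H(s)\chi(s/t)^{2p'}ds$. Multiplying the equation in (\ref{U}) by
$\chi(s/t)^{2p'}$ and integrating by parts, we find
\[
t^{-\kappa}I\lesssim t^{-2}\int|U(s)|\chi(s/t)^{2p'/p}ds\lesssim t^{-2+2/p'}I^{1/p}.
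\]
Thus $I\lesssim t^{p'(\kappa-2/p)}=t^{1-p'\delta}$, which is the first bound. Now take
$0\le\chi_1\in C_0^\infty((1,2))$ with integral $1$. As $m$ is non-decreasing,
\begin{align*}
t\,m(t)&\le\int m(s)\chi_1(s/t)\,ds=-\int s^aU(s)\frac d{ds}\{s^{-2a}\chi_1(s/t)\}\,ds\\
&\lesssim t^{-a-1+2/p'}I^{1/p}\lesssim t^{1-\theta-\delta/(p-1)}.
\end{align*}
The last exponent is $1-h/(p-1)$.
\end{pf}

The critical cases will be closed by a doubling argument.

\begin{lem}\label{lem:double}
Let $j\in\{1,2\}$, $A,B,b,l>0$ and $\tau_0<\tau_1\le\infty$. Assume that $A\le F\le B$ on
$[\tau_0,\tau_1)$ and that
\[
F(\tau+l+\lambda)\ge b\lambda^jF(\tau)^p
\quad\mbox{for}\ \tau\ge\tau_0,\ \lambda>0,\ \tau+l+\lambda<\tau_1.
\]
Then $\tau_1-\tau_0\le CA^{-(p-1)/j}$, where $C$ depends only on $B,b,l,p$.
\end{lem}

\begin{pf}
Define $\lambda_i$ by $b\lambda_i^j(2^iA)^{p-1}=2$, and put $s_0:=\tau_0$ and
$s_{i+1}:=s_i+l+\lambda_i$. By induction, $F(s_i)\ge2^iA$ as long as $s_i<\tau_1$. Hence
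$s_i\ge\tau_1$ as soon as $2^iA>B$, and
\[
\tau_1-\tau_0\le l\{1+\log_2(B/A)\}+\sum_{i\ge0}\lambda_i\le CA^{-(p-1)/j}.
\]
\end{pf}

We always apply this lemma with $\tau_1=\log(T_*/3)$. If $\tau_1\le\tau_0$ for the
$\tau_0$ chosen below, then the desired upper bound already holds.

\medskip
\begin{pf}[Proof of Theorem \ref{thm2}]
\case{Case (i) with $\delta\le0$.}
Here $\mu>4/3$, so (\ref{hyp}) gives $M\ge0$. If $M=0$, then $p>4/\mu$ by (\ref{4mu}), and
(\ref{odd}) holds. So Lemma \ref{lem:low} (c) applies in either case. Since $w\ge0$, we
get $H(t)\gtrsim\e^pG(t)$ for $t\ge R_0$. Lemma \ref{lem:univ} yields
$\e^pG(t)\lesssim t^{-p'\delta}$, that is, $\e^{p(p-1)}D(t)\lesssim1$, for
$R_0\le t<T_*/3$. This is the required bound.

\case{Case (i) with $\delta>0$.}
Let $\Lambda>1$ and $0<\eta_1\le c_0^{1/p}$ be constants to be chosen. For small $\e$
there is $R\ge R_0$ with $\e^{p(p-1)}D(R)=\eta_1^p$. For $A=\e G(R)^{1/p}$ this says that
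$A^{p-1}R^\delta=\eta_1$. By (\ref{boot}) and a change of variable,
\[
L(H)(R)\lesssim\e^pR^\delta G(R)=\eta_1A,\qquad
A^{p-1}R^{1/p}\int_R^{2\Lambda R}s^{-\kappa}ds=\eta_1\int_1^{2\Lambda}s^{-\kappa}ds.
\]
So there is $c_*>0$ such that (\ref{strip}) holds with $T=2\Lambda R$ if
\begin{equation}\label{small}
\eta_1\Big(1+\int_1^{2\Lambda}s^{-\kappa}ds\Big)\le c_*.
\end{equation}
Assume (\ref{small}) and $T_*>3\Lambda R$. Then Lemma \ref{lem:strip} and Lemma
\ref{lem:univ} with $t=\Lambda R$ give $A^p\lesssim(\Lambda R)^{-p'\delta}$. In other
words,
\begin{equation}\label{contra}
\eta_1\Lambda^\delta\le C_*.
\end{equation}
The constants $c_*$ and $C_*$ do not depend on $\eta_1$, $\Lambda$ or $\e$.

Now take $\eta_1:=2C_*\Lambda^{-\delta}$. Since $\delta>\max\{0,1-\kappa\}$, we can fix
$\Lambda$ so large that $\eta_1^p\le c_0$ and (\ref{small}) hold. But (\ref{contra})
fails. Hence $T_*\le3\Lambda R\le\T(\e,C)$.

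\case{Case (ii).}
Let $t_0:=\e^{-\beta}$, where $\beta>0$ is so small that $\e^{p(p-1)}D(3t_0)$ and
$\e^{p-1}Z(t_0)$ tend to $0$ with $\e$. By (\ref{boot}) and Lemma \ref{lem:low} (a), we
have $T_*>3t_0$, and $\|u\|\ge\e\|u^0\|/2$ on $[R_0,t_0]$. Hence (\ref{m}) gives
\[
m(t_0)\gtrsim\e^p\int_{R_0}^{t_0}s^{1-\mu p/2}\|u^0(s)\|^pds\gtrsim\e^p|\log\e|^\ell.
\]
In the last step we used Lemma \ref{lem:low} (a) if $p>p_1$, and Lemma \ref{lem:low} (b)
with (\ref{ell}) if $p=p_1$. By Lemma \ref{lem:univ},
$\e^p|\log\e|^\ell\lesssim t^{-(3-p)/(p-1)}$ for $t_0\le t<T_*/3$. This is the bound
(\ref{T2}).

\case{Case (iii).}
We have $\kappa=1+1/p>1$, $L(H)(R_0)=O(\e^p)$, and $p\le p_1$ by (\ref{4mu}). So Lemma
\ref{lem:strip} applies with $R=R_0$ and any $T<T_*$, and $H\gtrsim\e^p$ on $[R_0,T_*)$.
As $\|u^0\|\lesssim1$, it follows that $\|w\|^p\lesssim H$ on this interval. For
$\tau\ge\tau_0:=\log R_0$ put
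\[
F(\tau):=\inf\{H(t):e^\tau\le t<T_*\}.
\]
Then $F\gtrsim\e^p$, and $F\lesssim1$ on $[\tau_0,\tau_1)$ by Lemma \ref{lem:univ}.
Restricting (\ref{wlow}) to $s\ge\rho/(6k)$, we get $w\gtrsim\rho^{-1/p}F(\tau)$ for
$\rho\ge6ke^\tau$. Therefore
\[
H(t)\gtrsim\|w(t)\|^p\gtrsim F(\tau)^p\log\frac t{6ke^\tau}\quad\mbox{for}\ t\ge6ke^\tau.
\]
So $F(\tau+\log(6k)+\lambda)\gtrsim\lambda F(\tau)^p$. Lemma \ref{lem:double} with $j=1$
gives $\log T_*\lesssim\e^{-p(p-1)}$.

\case{Case (iv).}
Now $a=-1/3$, $\kappa=4/3$ and $p=3\le p_1$. Put
\[
F(\tau):=\int_1^{e^\tau}H(s)\,\frac{ds}s=m(e^\tau)-\e M.
\]
Lemma \ref{lem:univ} shows that $F\lesssim1$ on $[\log2,\tau_1)$, and (\ref{wlow}) gives
\begin{equation}\label{wF}
w(x,t)\gtrsim\rho^{-1/3}F(\tau)\quad\mbox{for}\ \rho\ge3ke^\tau.
\end{equation}
Let $A_0:=\e$ if $M\ne0$, and $A_0:=\e^{3/2}$ if $M=0$. We claim that there is
$\tau_0\approx1/A_0$ such that
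\begin{equation}\label{start}
F(\tau_0)\gtrsim A_0,\qquad\e|u^0|\le w/2\quad\mbox{for}\ \rho\ge3ke^{\tau_0}.
\end{equation}

If $M=0$, then Lemma \ref{lem:strip} with $R=R_0$ gives $H\gtrsim\e^3$ on $[R_0,T_*)$, as
in Case (iii). With $\tau_0:=\e^{-3/2}$ we get $F(\tau_0)\gtrsim\e^{3/2}$. Since
$|u^0|\lesssim\rho^{-2/3}$, the claim follows from (\ref{wF}).

If $M\ne0$, take $R:=\exp(\eta_1/\e)$ with a small constant $\eta_1>0$. Then
$A=\e G(R)^{1/3}\approx(\eta_1\e^2)^{1/3}$. Using (\ref{boot}), we find
\[
L(H)(R)\lesssim\e^3\log^{7/3}(2R)\approx\eta_1^2A,\qquad
A^2R^{1/3}\int_R^\infty s^{-4/3}ds=3A^2.
\]
Fix $\eta_1$ so small that Lemma \ref{lem:strip} applies. Then $H\gtrsim\e^2$ on
$[R,T_*)$. For $\tau_0:=(\eta_1+\Lambda)/\e$ we get $F(\tau_0)\gtrsim\Lambda\e$. Since
$|u^0|\lesssim\rho^{-1/3}$, the claim follows from (\ref{wF}) if the constant $\Lambda$ is
large.

By (\ref{wF}) and (\ref{start}), we have
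\[
H(t)\gtrsim F(\tau)^3\log\frac t{3ke^\tau}\quad\mbox{for}\ \tau\ge\tau_0,\ t\ge3ke^\tau.
\]
Integration against $dt/t$ gives $F(\tau+\log(3k)+\lambda)\gtrsim\lambda^2F(\tau)^3$.
Lemma \ref{lem:double} with $j=2$ yields $\log T_*\lesssim1/A_0$.

\case{Case (v).}
Here $M\ge0$, so $m\ge0$. If $M>0$, then $m\gtrsim\e$. If $M=0$, then (\ref{boot}) and
Lemma \ref{lem:low} (a) give $H\gtrsim\e^3$ on $[R_0,2R_0]$, so that $m(t)\gtrsim\e^3$ for
$t\ge2R_0$. By the definition of $m$,
\[
t^aU(t)=\e\int_\R f\,dx+\int_1^ts^{2a}m(s)\,ds\ge-C\e+c\,t^{2a+1}m(t/2)
\quad\mbox{for}\ t\ge2.
\]
Since $2a+1=\mu-1>1/3$, the last term dominates for $t\ge\e^{-7}$. For such $t$, by
(\ref{U}), (\ref{m}) and $\kappa=2a+2$,
\[
tm'(t)=t^{1-a-\kappa}H(t)\gtrsim t^{-1-a-\kappa}U(t)^3\gtrsim m(t/2)^3.
\]
Moreover $m\lesssim1$ on $[2,T_*/3)$ by Lemma \ref{lem:univ}. So Lemma \ref{lem:double}
applies to $F(\tau):=m(e^\tau)$ with $j=1$ and $l=\log2$. It gives
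\begin{equation}\label{last}
\log T_*\le\log(3t)+Cm(t)^{-2}\quad\mbox{for}\ \e^{-7}\le t<T_*.
\end{equation}
The choice $t=\e^{-7}$ finishes the proof.
\end{pf}

\section{Proof of Theorem \ref{thm3}}

In this section $\mu>4/3$ and $2\le p\le3$, so that $a=\mu/2-1>-1/3$ and $h=3-p$. We show
that $u$ stays close to $m(t)t^a\varphi(x/t)$. Put
\[
Y(t):=t^{-\theta}\|u(t)\|,\qquad c_p:=\|\varphi\|_{L^p},\qquad
\eta:=\tfrac16\min\{1,3a+1\}.
\]
The number $c_p$ lies between two positive constants which depend only on $\mu$.

\begin{lem}\label{lem:prof}
There are $C_0=C_0(\mu)$ and $C_1=C_1(f,g,\mu,p,k)$ such that, for $1\le t<T_*$,
\begin{equation}\label{Y}
\big|Y(t)-c_p|m(t)|\big|\le r(t):=C_1\e t^{-\eta}+C_0\int_1^t(s/t)^\eta m'(s)\,ds.
\end{equation}
\end{lem}

\begin{pf}
For $0<\lambda\le1$ let
\[
\varphi_\lambda(\xi):=\frac{\lambda^a}2P\Big(\frac{1+\lambda^2-\xi^2}{2\lambda}\Big)
\quad\mbox{for}\ |\xi|\le1-\lambda,
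\]
and $\varphi_\lambda(\xi):=0$ otherwise. We first prove that
\begin{equation}\label{phi}
\|\varphi_\lambda(\cdot-\zeta)-\varphi\|_{L^p}\le C(\mu)\,\nu^\eta
\quad\mbox{for}\ \zeta\in\R,\quad\mbox{where}\ \nu:=\lambda+|\zeta|.
\end{equation}
The difference is supported in a set of measure at most $4$, so it is enough to take
$p=3$. Since $\varphi_\lambda\le C(\mu)\varphi$, we may assume $\nu\le1/4$.

For $|\xi|\le1-\sqrt\nu$ we have $1-|\xi-\zeta|\ge(1-|\xi|)/2\ge\lambda$ and
\[
1+\lambda^2-(\xi-\zeta)^2=(1-\xi^2)\{1+O(\sqrt\nu)\}.
\]
The argument of $P$ is then at least $1/(4\sqrt\nu)$. So (\ref{asym}) with $\beta=1/3$
gives $\varphi_\lambda(\xi-\zeta)=\varphi(\xi)\{1+O(\nu^{1/6})\}$. For $|\xi|>1-\sqrt\nu$
we have $|\xi-\zeta|>1-2\sqrt\nu$, and both functions have $L^3$ norm $O(\nu^{(3a+1)/6})$
on this set. This proves (\ref{phi}).

Now $Y(t)$ is the $L^p$ norm of $\xi\mapsto t^{-a}u(t\xi,t)$. By Lemma \ref{lem:lin},
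\[
u^0(x,t)-Mt^a\varphi_{1/t}(x/t)=O(\rho^{|a|-1})=O(\rho^{a-\eta})\quad\mbox{in}\ \Omega,
\]
and $(a-\eta)p>-1$. Together with (\ref{phi}), this gives
\[
\|t^{-a}u^0(t\,\cdot,t)-M\varphi\|_{L^p}\lesssim t^{-\eta}.
\]
On the other hand, (\ref{w}) can be written as
\[
t^{-a}w(t\xi,t)=\int_1^t\!\int_\R\varphi_{s/t}(\xi-y/t)\,s^{-a-\kappa}|u(y,s)|^pdyds.
\]
On the support of $u$ we have $s+|y|\le3\max\{s,k\}$. So (\ref{phi}) and (\ref{m}) give
\[
\|t^{-a}w(t\,\cdot,t)-\{m(t)-\e M\}\varphi\|_{L^p}
\le C_0(\mu)\int_1^t\Big(\frac{\max\{s,k\}}t\Big)^\eta m'(s)\,ds.
\]
The part $s\le k$ of this integral is $O(\e^pt^{-\eta})$. Adding the estimates for
$\e u^0$ and $w$, we obtain (\ref{Y}).
\end{pf}

Let a dot stand for $t\,d/dt$. By (\ref{m}) and the definition of $r$,
\begin{equation}\label{sys}
\dot m=t^hY^p,\qquad\dot r=-\eta r+C_0\dot m.
\end{equation}

\begin{pf}[Proof of Theorem \ref{thm3} (a)]
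Choose $\vartheta>0$, and then $p_*\in(2,3)$, both depending only on $\mu$, such that
\begin{align}
(C_0+c_p/2)(2c_p)^p\vartheta&<\eta c_p/2&&\mbox{for}\ 2\le p\le3,\label{c1}\\
3-p&<(p-1)(c_p/2)^p\vartheta&&\mbox{for}\ p_*<p\le3.\label{c2}
\end{align}
Let $p_*<p\le3$ and $M<0$. Put $n:=-m$, and consider the conditions
\begin{equation}\label{trap}
n>0,\qquad r<c_pn/2,\qquad t^hn^{p-1}<\vartheta.
\end{equation}
Fix $t_1$ with $C_1t_1^{-\eta}\le c_p|M|/4$. Since $H=O(\e^p)$ on $[1,t_1]$, the
conditions hold at $t_1$ for small $\e$.

Suppose that one of them fails for the first time at $t_2\in(t_1,T_*)$. On $[t_1,t_2]$,
(\ref{Y}) gives $c_pn/2\le Y\le2c_pn$. Hence
\[
(c_p/2)^pt^hn^p\le-\dot n\le(2c_p)^p\vartheta n.
\]
The right inequality shows that $n(t_2)>0$. If $r=c_pn/2$ at $t_2$, then (\ref{sys}) and
(\ref{c1}) give
\[
\dot r-c_p\dot n/2\le\{-\eta c_p/2+(C_0+c_p/2)(2c_p)^p\vartheta\}n<0\quad\mbox{at}\ t_2.
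\]
If $t^hn^{p-1}=\vartheta$ at $t_2$, then (\ref{c2}) gives
\[
t\frac d{dt}\log(t^hn^{p-1})\le h-(p-1)(c_p/2)^p\vartheta<0\quad\mbox{at}\ t_2.
\]
Both are impossible at a first time of equality. So (\ref{trap}) holds on $[t_1,T_*)$, and
$Y\le2c_p\e|M|$ there. Thus $H$ is bounded on bounded intervals, and $T_*=\infty$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm3} (b)]
Now $p=3$ and $\dot m=Y^3$. Let $t_1:=\e^{-3/\eta}$. Then $t_1\ge\e^{-7}$, and
(\ref{boot}) applies with $T=t_1$. Put $m_0:=\e M$ if $M>0$, and $m_0:=\e^3Q$ if $M=0$. We
claim that
\begin{equation}\label{init}
m(t_1)=\{1+o(1)\}m_0,\qquad r(t_1)=o(m_0)\qquad\mbox{as}\ \e\to0.
\end{equation}

If $M>0$, then $Y\lesssim\e$ on $[1,t_1]$. So both $m(t_1)-\e M$ and $r(t_1)$ are
$O(\e^3|\log\e|)$.

If $M=0$, then $Y=\e Y_0+O(\e^3)$ on $[1,t_1]$, where $Y_0(t):=t^{-\theta}\|u^0(t)\|$.
Moreover
\[
\int_1^\infty Y_0(t)^3\,\frac{dt}t=\int_1^\infty t^{1-3\mu/2}\|u^0(t)\|^3dt=Q,
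\]
which is positive, and is finite by (\ref{ell}). Minkowski's inequality in $L^3(dt/t)$
gives the first part of (\ref{init}). The second part follows by dominated convergence
from
\[
r(t_1)\lesssim\e^4+\e^3\int_1^{t_1}(s/t_1)^\eta Y_0(s)^3\,\frac{ds}s.
\]

Fix $\beta\in(0,1)$, and choose $\vartheta>0$ with $C_0(2c_3)^3\vartheta^2<\eta\beta c_3$.
By (\ref{init}), we have $m<\vartheta$ and $r<\beta c_3m$ at $t_1$ for small $\e$. The
latter inequality persists as long as $m\le\vartheta$. Indeed, at a first time of equality
we would have $Y\le2c_3m$ and
\[
\dot r-\beta c_3\dot m\le-\eta\beta c_3m+C_0(2c_3m)^3<0.
\]
Hence, as long as $t\ge t_1$ and $m\le\vartheta$, the function $Y$ is bounded and
\[
2(1-\beta)^3c_3^3\le-t\frac d{dt}m^{-2}\le2(1+\beta)^3c_3^3.
\]
Thus $m$ reaches $\vartheta$ at some $t_2<T_*$, and
\[
\frac{m(t_1)^{-2}-\vartheta^{-2}}{2(1+\beta)^3c_3^3}\le\log\frac{t_2}{t_1}
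\le\frac{m(t_1)^{-2}-\vartheta^{-2}}{2(1-\beta)^3c_3^3}.
\]
By (\ref{last}), $\log t_2\le\log T_*\le\log(3t_2)+C\vartheta^{-2}$. Multiply by $m_0^2$,
let $\e\to0$, and then let $\beta\to0$. We obtain $m_0^2\log T_*\to1/(2c_3^3)$, which is
the assertion.
\end{pf}

\end{document}
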